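\documentclass{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\hf}{h_{\rm forest}}

\title[Sharp lower bounds for the magneto-spectral height]{Sharp lower bounds for the magneto-spectral height of finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The magneto-spectral height $\nu(G)$ of a finite graph is the largest value that the bottom eigenvalue of a magnetic Laplacian on $G$ can take. We prove that the spectral gap of every connected graph without leaves satisfies $\lambda_2(G)<4\nu(G)$, and that the constant $4$ is optimal. We also show that the infimum of $\nu$ over all graphs of minimal degree at least $d$ is exactly $d-2\sqrt{d-1}$, for every $d\ge 2$. Finally, a Cheeger type inequality for induced forests characterizes the graph sequences along which $\nu$ tends to zero. These results solve three problems of Hu, Hua, Kamtue, Liu, M\"unch and Peyerimhoff. None of them requires regularity or an upper bound on the vertex degrees.
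\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article is about lower bounds for a graph invariant introduced by Hu, Hua, Kamtue, Liu, M\"unch and Peyerimhoff \cite{HHKLMP25}. We first fix the notation, which largely follows theirs.

All graphs $G=(V,E)$ are finite and simple, apart from universal covers. We write $d_x$ for the degree of $x\in V$ and $d_{\min}$, $d_{\max}$ for the extreme degrees. For $S\subset V$, the set of edges with exactly one end in $S$ is $\partial S$. A \emph{magnetic potential} assigns to each oriented edge a number $\sigma(x,y)\in S^1$, with $\sigma(y,x)=\overline{\sigma(x,y)}$. It is a \emph{signature} if all its values are $\pm1$. The associated \emph{magnetic Laplacian} and Rayleigh quotient are
$$
\Delta^\sigma f(x)=\sum_{y\sim x}\big(f(x)-\sigma(x,y)f(y)\big),\qquad
\RR^\sigma(f)=\frac{\sum_{\{x,y\}\in E}|f(x)-\sigma(x,y)f(y)|^2}{\sum_{x\in V}|f(x)|^2},
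$$
and $\lambda_1^\sigma(G)=\min_{f\ne0}\RR^\sigma(f)$ is the smallest eigenvalue of $\Delta^\sigma$. The \emph{spectral gap} $\lambda_2(G)$ is the second smallest eigenvalue of the standard Laplacian $\Delta$, which belongs to $\sigma\equiv1$. A \emph{gauge transformation} replaces $\sigma(x,y)$ by $\tau(x)^{-1}\sigma(x,y)\tau(y)$, where $\tau:V\to S^1$. It preserves the spectrum and turns an eigenfunction $f$ into $\tau^{-1}f$. On any forest, a potential can be gauged to be trivial.

\begin{definition}[see {\cite[Definition 1.2]{HHKLMP25}}]
The \emph{magneto-spectral height} of $G$ is
$$ \nu(G)=\max_\sigma\lambda_1^\sigma(G), $$
where $\sigma$ ranges over the compact set of all magnetic potentials. Potentials attaining the maximum are called \emph{maximal}. The maximum over signatures only is denoted by $\nu_\pm(G)$.
\end{definition}

The Spectral Gap Problem \cite[Problem 6.3]{HHKLMP25} asks whether the numbers
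$$ c_d=\sup\left\{\frac{\lambda_2(G)}{\nu(G)}:\ G\text{ connected},\ d_{\min}(G)\ge d\right\},\qquad d\ge2, $$
are finite. Our main result shows that one constant works for all $d$ and identifies the best such constant.

\begin{theorem}[Spectral gap bound]\label{thm:gap}
Every connected graph $G$ with $d_{\min}\ge2$ satisfies
\begin{equation}\label{eq:gap}
\lambda_2(G)<4\,\nu(G).
\end{equation}
The constant is optimal, that is, $c_2=4$. For $d\ge3$ we have
\begin{equation}\label{eq:cd}
\frac{d}{d-\sqrt d}\le c_d\le\min\left\{4,\frac{d}{d-2\sqrt{d-1}}\right\},
\end{equation}
so that $c_d-1$ is of exact order $d^{-1/2}$.
\end{theorem}

Now let $\nu_d$ be the infimum of $\nu(G)$ over all graphs with $d_{\min}\ge d$. It is shown in \cite[Proposition 3.9 and Corollary 4.7]{HHKLMP25} that
$$ \nu(G)\ge d_{\min}-2\sqrt{d_{\max}-1}\qquad\text{and}\qquad \nu_d\ge d-2\sqrt2\sqrt{d-1}, $$
where the second bound is positive only for $d\ge7$. The Universal Lower Bound Problem \cite[Problem 6.2]{HHKLMP25} asks whether $\nu_3>0$ and whether the factor $\sqrt2$ can be dropped. Both answers are affirmative.

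\begin{theorem}[Ramanujan bound]\label{thm:ram}
Let $d\ge2$. Every graph $G$ with $d_{\min}\ge d$ satisfies
$$ \nu(G)\ge\nu_\pm(G)>d-2\sqrt{d-1}. $$
Moreover, $\nu_d=d-2\sqrt{d-1}$. In particular, $\nu_3=3-2\sqrt2$.
\end{theorem}

Our third result applies to all graphs. It involves the isoperimetric constant
$$ \hf(G)=\min\left\{\frac{|\partial S|}{|S|}:\ \emptyset\ne S\subset V\text{ induces a forest}\right\}, $$
which bounds $\nu(G)$ from above by \cite[Lemma 2.5]{HHKLMP25}. We provide a converse, and this solves the Asymptotic Triviality Problem \cite[Problem 6.9]{HHKLMP25}.

\begin{theorem}[Cheeger type inequality]\label{thm:cheeger}
Every graph $G$ satisfies
$$ \left(\sqrt{1+\hf(G)/7}-1\right)^2\le\nu_\pm(G)\le\nu(G)\le\hf(G). $$
Consequently, $\nu(G_n)\to0$ holds if and only if the graphs $G_n$ contain induced trees $T_n$ with $|\partial T_n|/|T_n|\to0$.
\end{theorem}

\subsection{Structure of the paper}

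Section \ref{sec:examples} contains the examples behind the optimality statements. It also shows that \eqref{eq:gap} fails for graphs with leaves, and that it fails with $\nu_\pm$ in place of $\nu$. In addition, we record a negative answer to the Suspension Problem of \cite{HHKLMP25}.

In Section \ref{sec:general} we derive Theorems \ref{thm:ram} and \ref{thm:cheeger} from a single estimate in terms of path trees (Proposition \ref{prop:eta}).

Section \ref{sec:gap} proves Theorem \ref{thm:gap} by studying a maximal potential. If its smallest eigenvalue is multiple, products of eigenfunctions are good test functions for $\lambda_2(G)$ (Proposition \ref{prop:mult}). If it is simple, maximality forces the eigenfunction to be the ground state of a Schr\"odinger operator on a tree (Proposition \ref{prop:simple}). We then bound the ratio of the first two eigenvalues of this operator (Proposition \ref{prop:tree}).

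Section \ref{sec:open} lists what remains open.

\subsection{Context and outlook}

For connected $G$, the interval $[0,\nu(G)]$ is the first Floquet band of the maximal abelian cover of $G$ (see \cite[Section 1.2]{HHKLMP25}). Theorem \ref{thm:gap} says that, in the absence of leaves, this band contains $[0,\lambda_2(G)/4]$.

Earlier linear comparisons between $\nu$ and $\lambda_2$ come from the signature $\overline\sigma\equiv-1$ and need symmetry. A theorem of Saha \cite{Sa23} gives $\nu(G)\ge C\lambda_2(G)/d$ for non-bipartite vertex transitive graphs of degree $d$. The strongest result of this kind that we know is due to Ding, Hu, Liu and Zhou \cite[Theorem 1.2]{DHLZ26}. In our notation it reads
$$ \lambda_1^{\overline\sigma}(G)\ge\min\{2,\lambda_2(G)/4\} $$
for connected, non-bipartite, even-walk-regular graphs. As a bound for $\nu$, this is extended by Theorem \ref{thm:gap} to all graphs without leaves, with no truncation at $2$. Their statement about the particular signature $\overline\sigma$ does not follow from ours. Their paper also uses squares of eigenfunctions, and it also separates the cases of a multiple and a simple eigenvalue, an idea which they attribute to Li and Liu. There, the simple case is handled by symmetry. Here it is handled by the maximality of the potential.

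The second variation argument in Proposition \ref{prop:simple} is an instance of the nodal-magnetic principle of Berkolaiko \cite{B13} and Colin de Verdi\`ere \cite{CdV13}; see \cite{ABG25} for eigenfunctions with zeros. Proposition \ref{prop:tree} is a discrete relative of the bound $\lambda_2/\lambda_1\le4$ for Dirichlet eigenvalues. That bound is due to Ashbaugh and Benguria \cite{AB89} for intervals with non-negative electric potential, and to Harrell, Kennedy and Ramos \cite{HKR26} for metric trees. We borrow the commutation method from \cite{AB89}.

Section \ref{sec:general} rests on the interlacing families of Marcus, Spielman and Srivastava \cite{MSS15a,MSS15b}, as does the Ramanujan bound in \cite{HHKLMP25}. The improvement comes from keeping the degrees inside the expected characteristic polynomial. This leads to the Laplacian matching polynomial, whose relation to Godsil's path trees \cite{Go81} is known from work of Wan, Wang and Mohammadian \cite{WWM21}.

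\section{Examples of graphs}\label{sec:examples}

\subsection{Extremal examples}

\begin{example}[Cycles, complete and complete bipartite graphs]\label{ex:basic}
The following heights, and the multiplicities $m$ of $\lambda_1^\sigma$ for maximal $\sigma$, are taken from \cite[Examples 2.2, 2.4, 2.16 and Proposition 3.3]{HHKLMP25}. Here $n\ge3$ and $d\ge2$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c}
$G$ & $\lambda_2(G)$ & $\nu(G)$ & $m$\\ \hline
$C_n$ & $4\sin^2(\pi/n)$ & $4\sin^2(\pi/(2n))$ & $2$\\
$K_n$ & $n$ & $n-2$ & $n-1$\\
$K_{d,d}$ & $d$ & $d-\sqrt d$ & $d$
\end{tabular}
\end{center}
In particular, $\lambda_2(C_n)/\nu(C_n)=4\cos^2(\pi/(2n))\to4$. Since $\hf(C_n)=2/(n-1)$, cycles also show that the lower bound in Theorem \ref{thm:cheeger} has the right order for small $\hf$.
\end{example}

\begin{example}[Regular graphs of large girth]\label{ex:girth}
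We recall the Alon--Boppana type argument (cf.\ \cite[Proposition 3.7]{HHKLMP25}) for
$$ \nu_d\le d-2\sqrt{d-1}. $$
For every $k\ge1$ there is a $d$-regular graph $G$ of girth at least $2k+2$, by \cite{ES63}. A ball of radius $k$ in $G$ induces a tree, so any potential can be gauged to be trivial on it. On radial functions, the adjacency operator of this ball acts as a Jacobi matrix of size $k+1$ with off-diagonal entries $\sqrt d,\sqrt{d-1},\dots,\sqrt{d-1}$. Testing with functions supported in the ball gives $\nu(G)\le d-2\sqrt{d-1}\cos(\pi/(k+2))$, and we let $k\to\infty$.
\end{example}

\subsection{Some counterexamples}

\begin{example}[Leaves must be excluded]
Attach $N\ge1$ leaves to one vertex of a triangle. The Laplace eigenvalues of the resulting graph $G$ are $0$, $1$ ($N$ times), $3$ and $N+3$, so $\lambda_2(G)=1$. The leaves and their common neighbour induce a star with two boundary edges. Hence $\nu(G)\le2/(N+1)$, and $\lambda_2/\nu$ is unbounded.
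\end{example}

\begin{example}[Signatures do not suffice]
Let $\sigma$ be a signature on $K_{2,3}$. Two of the three paths joining the vertices of degree $3$ have the same sign, so we may assume that $\sigma$ is trivial on a $4$-cycle. The indicator function of this cycle has Rayleigh quotient $1/2$ and is not an eigenfunction. Therefore $4\nu_\pm(K_{2,3})<2=\lambda_2(K_{2,3})$.
\end{example}

\begin{example}[Suspensions]
The suspension $\tilde G$ of $G$ arises by joining a new vertex $z$ to all vertices of $G$. It is asked in \cite[Problem 6.4]{HHKLMP25} whether $\nu(\tilde G)=\nu(G)+1$ whenever $G$ has no isolated vertex. This is false.

Let $G$ be $K_4$ with a leaf $v$ attached at a vertex $w$. For $\overline\sigma\equiv-1$, the eigenvalues are $2,2,3$ and $(7\pm\sqrt{33})/2$, so $\nu(G)\ge(7-\sqrt{33})/2>5/9$. Given any potential $\sigma$ on $\tilde G$, gauge it to be trivial on $\{v,w\}$ and $\{v,z\}$. Put $f(v)=4$, $f(w)=f(z)=1$ and $f=0$ elsewhere. Then $\RR^\sigma(f)\le(9+9+4+3+3)/18$, and so $\nu(\tilde G)\le14/9<\nu(G)+1$.
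\end{example}

\section{General lower bounds}\label{sec:general}

\subsection{A lower bound in terms of path trees}

Let $x\in U\subset V$. The vertices of the \emph{path tree} $T(U,x)$ are the paths in $G$ which start at $x$, stay in $U$ and repeat no vertex. Two paths are adjacent if one extends the other by a single step. The root is the trivial path $x$.

For a path $p$, let $d_p$ be the degree \emph{in $G$} of its last vertex. This is at least the degree of $p$ in $T(U,x)$. For a subtree $S$ of a path tree, which we identify with its non-empty vertex set, put
$$ \beta(S)=\sum_{p\in S}d_p-2(|S|-1)\ge0. $$
Let $\eta(G)$ be the minimum of $\beta(S)/|S|$ over all subtrees $S$ of all trees $T(V,x)$, $x\in V$. Observe that $T(U,x)$ is a subtree of $T(V,x)$.

\begin{proposition}\label{prop:eta}
Every graph $G$ satisfies $\nu_\pm(G)\ge\big(\sqrt{1+\eta(G)}-1\big)^2$.
\end{proposition}

The proof needs two ingredients. The first is the following result.

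\begin{theorem}[see {\cite[Theorem 4.5]{MSS15b}} and {\cite[Theorem 4.4]{MSS15a}}]\label{thm:MSS}
Let $v_1,\dots,v_k$ be independent random vectors in $\C^n$, each taking finitely many values. Then the polynomial $s\mapsto\mathbb E\det\big(s-\sum_jv_jv_j^*\big)$ has only real roots. For some outcome, the largest eigenvalue of $\sum_jv_jv_j^*$ is at most the largest of these roots.
\end{theorem}

The second is a Cheeger inequality for trees. Let $H_{U,x}$ be the diagonal matrix with entries $d_p$ minus the adjacency matrix of $T(U,x)$, and set $q=\sqrt{1+\eta(G)}\ge1$.

\begin{lemma}\label{lem:treecheeger}
All eigenvalues of $H_{U,x}$ are at least $(q-1)^2$.
\end{lemma}

\begin{proof}
The off-diagonal entries of $H_{U,x}$ are non-positive, so it suffices to bound its quadratic form on functions $g\ge0$. Put
$$ N=\sum_pg(p)^2,\qquad P=\sum_pd_p\,g(p)^2,\qquad M=\sum_{\{p,p'\}}\min\{g(p)^2,g(p')^2\}, $$
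where the last sum runs over the edges of $T(U,x)$. Each component $S$ of a level set $\{g^2>t\}$ has $|S|-1$ edges and satisfies $\beta(S)\ge\eta(G)|S|$. Summing over the components and integrating over $t>0$ gives $P-2M\ge(q^2-1)N$. Assigning to each edge its end farther from the root gives $M\le N$.

For $a\ge b\ge0$ we have
$$ 2ab\le q^{-1}a^2+qb^2=q^{-1}(a^2+b^2)+(q-q^{-1})b^2. $$
Applying this on every edge, we obtain
\begin{align*}
\langle H_{U,x}g,g\rangle&\ge P-q^{-1}P-(q-q^{-1})M\\
&=(1-q^{-1})\big(P-2M-(q-1)M\big)\\
&\ge(1-q^{-1})(q^2-q)N=(q-1)^2N.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:eta}]
For $U\subset V$ define
$$ Z_U(t)=\sum_{\mathcal M}(-1)^{|\mathcal M|}\prod_{x\in U\setminus V(\mathcal M)}(d_x-t), $$
where $\mathcal M$ runs through the matchings of the subgraph induced by $U$. Thus $Z_\emptyset=1$, and for $x\in U$,
\begin{equation}\label{eq:Zrec}
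Z_U(t)=(d_x-t)Z_{U\setminus\{x\}}(t)-\sum_{y\in U,\,y\sim x}Z_{U\setminus\{x,y\}}(t).
\end{equation}

Fix $t<(q-1)^2$. By Lemma \ref{lem:treecheeger}, $H_{U,x}-t$ is positive definite. Let $r(U,x)>0$ be the reciprocal of the diagonal entry of $(H_{U,x}-t)^{-1}$ at the root. Deleting the root of $T(U,x)$ leaves the trees $T(U\setminus\{x\},y)$ with $y\in U$, $y\sim x$. The Schur complement formula therefore yields
$$ r(U,x)=d_x-t-\sum_{y\in U,\,y\sim x}\frac1{r(U\setminus\{x\},y)}. $$
Comparing this with \eqref{eq:Zrec}, we find by induction on $|U|$ that $Z_U(t)=r(U,x)Z_{U\setminus\{x\}}(t)>0$. In particular, $Z_V$ has no root below $(q-1)^2$.

Now choose a signature $\sigma$ with independent uniform signs. In the permutation expansion of $\det(\Delta^\sigma-t)$, every term containing a cycle of length at least $3$ has mean zero. Hence $\mathbb E\det(\Delta^\sigma-t)=Z_V(t)$. With $c=2d_{\max}$ and the standard basis vectors $e_x$, we have
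$$ c-\Delta^\sigma=\sum_{\{x,y\}\in E}\big(e_x+\sigma(x,y)e_y\big)\big(e_x+\sigma(x,y)e_y\big)^*+\sum_{x\in V}(c-2d_x)e_xe_x^*. $$
Theorem \ref{thm:MSS} applies to this sum, whose expected characteristic polynomial is $s\mapsto Z_V(c-s)$. It provides a signature with $c-\lambda_1^\sigma(G)\le c-(q-1)^2$.
\end{proof}

\subsection{The Ramanujan bound}

\begin{proof}[Proof of Theorem \ref{thm:ram}]
If $d_{\min}\ge d$, then $\beta(S)\ge(d-2)|S|+2$ for each of the finitely many subtrees $S$. Thus $\eta(G)>d-2$, and Proposition \ref{prop:eta} gives
$$ \nu_\pm(G)>(\sqrt{d-1}-1)^2=d-2\sqrt{d-1}. $$
The matching upper bound for $\nu_d$ is Example \ref{ex:girth}.
\end{proof}

\subsection{The Cheeger type inequality}

\begin{proof}[Proof of Theorem \ref{thm:cheeger}]
For the upper bound, gauge a given potential to be trivial on an induced forest and test with the indicator function of the forest. The last statement of the theorem follows from the two bounds, because the minimum defining $\hf$ is attained on a tree.

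For the lower bound, write $h=\hf(G)$. By Proposition \ref{prop:eta}, it suffices to show that
\begin{equation}\label{eq:seven}
h|S|\le7\beta(S)
\end{equation}
for every subtree $S$ of a path tree $T(V,x)$. Passing to the component of $x$ does not decrease $h$, and $h=0$ for trees. So we assume that $G$ is connected and contains a cycle.

\medskip

{\bf Step 1: Cutting $G$ into induced trees.} Deleting leaves repeatedly produces a connected graph $G'$ with degrees $d'_v\ge2$. We recover $G$ by attaching at each vertex $v$ of $G'$ a tree $T_v$, which may consist of $v$ alone. Let $V_*=\{v:d_v'\ge3\}$. If $G'$ is a cycle, let $V_*$ instead consist of one arbitrary vertex of $G'$.

We call the trees $T_v$, $v\in V_*$, \emph{nodes}, and the components of the rest of $G$ \emph{links}. Both are referred to as \emph{pieces}. The node $T_v$ has $d_v'$ boundary edges, all starting at $v$. A link is a path in $G'$ together with its attached trees, and it has two boundary edges. No two links are adjacent. Every piece $P$ is an induced tree, so $h|P|\le|\partial P|$.

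The vertices of the universal cover of $G$ are the non-backtracking walks from $x$. Hence $S$ is a subtree of the universal cover, and there we have $\beta(S)=|\partial S|$. The pieces lift isomorphically, and their lifts, for which we use the same names, partition the cover. If $S$ lies in one piece, it projects to an induced tree of $G$ with $|\partial S|$ boundary edges, and \eqref{eq:seven} holds. Assume from now on that $S$ meets at least two pieces.

\medskip

{\bf Step 2: Enlarging $S$.} Let $S'$ be the union of the pieces which meet $S$, and put $k=|\partial S'|$. We claim that $k\le|\partial S|$.

Let $P\subset S'$ be a piece. Since $S$ is connected, it contains both ends of some edge of $\partial P$. If $P$ is a node, then $S$ contains the vertex at which all edges of $\partial P$ start, so every edge of $\partial S'$ starting in $P$ belongs to $\partial S$. If $P$ is a link, then at most one edge of $\partial S'$ starts in $P$. If there is one, the path from $S\cap P$ to its outer end contains an edge of $\partial S$ starting in $P$. Summing over $P$ proves the claim.

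\medskip

{\bf Step 3: Counting.} Suppose that $S'$ consists of $a\ge1$ nodes and $b$ links. Contracting the pieces of $S'$ yields a tree, so
$$ \sum_{P\subset S'}|\partial P|=k+2(a+b-1),\qquad\text{that is,}\qquad k=2+\sum_{\text{nodes }P\subset S'}(|\partial P|-2). $$
If $G'$ is not a cycle, this gives $a\le k$. If $G'$ is a cycle and $V_*=\{v\}$, then $k=2$. In this case each node of $S'$ contains a vertex of $S$ which is a path from $x$ to $v$. There are at most two such paths in $G$, so again $a\le k$.

At most $a-1$ links of $S'$ join two nodes of $S'$, and each other link is incident to an edge of $\partial S'$. Hence $b\le a-1+k$, and
$$ h|S|\le h|S'|\le k+2(a+b-1)\le3k+4a\le7k\le7\beta(S).\qedhere $$
\end{proof}

\section{Relation to the spectral gap}\label{sec:gap}

\subsection{Multiple eigenvalues}

Our first estimate holds for any potential and any of its eigenvalues.

\begin{proposition}\label{prop:mult}
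Let $G$ have no isolated vertices, and let $\lambda$ be an eigenvalue of $\Delta^\sigma$ of multiplicity $m\ge2$. Then
$$ \lambda_2(G)\le\frac m{m-1}\,\lambda\left(2-\frac\lambda{d_{\max}}\right). $$
\end{proposition}

All three families in Example \ref{ex:basic} attain equality, with $\lambda=\nu(G)$.

\begin{proof}
Let $f_1,\dots,f_m$ be orthonormal eigenfunctions for $\lambda$, and put
$$ F(x)=(f_1(x),\dots,f_m(x))^\top,\qquad\rho(x)=|F(x)|^2,\qquad\Phi(x)=F(x)F(x)^*. $$
With $n=|V|$ and the Hilbert--Schmidt norm on matrices, we have
$$ \|\Phi(x)\|=\rho(x),\qquad\sum_x\Phi(x)={\rm Id}_m,\qquad\sum_x\rho(x)^2\ge\frac1n\Big(\sum_x\rho(x)\Big)^2=\frac{m^2}n. $$
Applying the variational characterization of $\lambda_2(G)$ to every entry of $\Phi$, we get
\begin{equation}\label{eq:var}
\begin{split}
\sum_{\{x,y\}\in E}\|\Phi(x)-\Phi(y)\|^2&\ge\lambda_2(G)\Big(\sum_x\rho(x)^2-\frac mn\Big)\\
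&\ge\lambda_2(G)\,\frac{m-1}m\sum_x\rho(x)^2.
\end{split}
\end{equation}

For $x\sim y$, let $t_{xy}=\sigma(x,y)F(x)^*F(y)$. Then ${\rm tr}(\Phi(x)\Phi(y))=|t_{xy}|^2$, and the eigenvalue equation gives $\sum_{y\sim x}t_{xy}=(d_x-\lambda)\rho(x)$. By Cauchy--Schwarz, the left hand side of \eqref{eq:var} satisfies
\begin{align*}
\sum_x\sum_{y\sim x}\big(\rho(x)^2-|t_{xy}|^2\big)&\le\sum_x\Big(d_x-\frac{(d_x-\lambda)^2}{d_x}\Big)\rho(x)^2\\
&\le\lambda\Big(2-\frac\lambda{d_{\max}}\Big)\sum_x\rho(x)^2.\qedhere
\end{align*}
\end{proof}

\subsection{Maximal potentials with a simple eigenvalue}

\begin{proposition}\label{prop:simple}
Let $\sigma$ be a maximal potential of $G$ for which $\nu=\lambda_1^\sigma(G)$ is simple. Then there are a function $f:V\to[0,\infty)$ and a tree $T=(S,E_T)$ in $G$, not necessarily induced, such that $f>0$ on $S$ and
\begin{equation}\label{eq:treeeq}
\nu f(x)=\sum_{y:\,\{x,y\}\in E_T}\big(f(x)-f(y)\big)+\sum_{y:\,\{x,y\}\in E\setminus E_T}\big(f(x)+f(y)\big)
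\end{equation}
for all $x\in S$.
\end{proposition}

\begin{proof}
After a gauge transformation, we can assume that $\nu$ has a normalized eigenfunction $f\ge0$. For a real function $\theta$ on oriented edges with $\theta(y,x)=-\theta(x,y)$, consider the potentials $\sigma_t=\sigma e^{it\theta}$. Then $\Delta^{\sigma_t}=\Delta^\sigma+tL_1+t^2L_2+O(t^3)$, where
$$ L_1g(x)=-i\sum_{y\sim x}\theta(x,y)\sigma(x,y)g(y),\qquad L_2g(x)=\frac12\sum_{y\sim x}\theta(x,y)^2\sigma(x,y)g(y). $$
Since $\nu$ is simple, perturbation theory \cite[Chapter II]{Ka76} gives
\begin{equation}\label{eq:pert}
\lambda_1^{\sigma_t}(G)=\nu+t\langle L_1f,f\rangle+t^2\big(\langle L_2f,f\rangle-\langle RL_1f,L_1f\rangle\big)+O(t^3),
\end{equation}
where $R$ is the pseudo-inverse of $\Delta^\sigma-\nu$. By maximality,
$$ 0=\langle L_1f,f\rangle=2\sum_{\{x,y\}\in E}\theta(x,y)f(x)f(y)\,{\rm Im}\,\sigma(x,y) $$
for all $\theta$. Thus $\sigma(x,y)=\pm1$ on every edge with $f(x)f(y)>0$. Call such an edge \emph{positive} if $\sigma(x,y)=1$.

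Suppose that the positive edges contain a cycle $C$, and orient it. Put $\theta(x,y)=1/(f(x)f(y))$ along the orientation of $C$, and $\theta=0$ on all edges outside $C$. At a vertex $x$ of $C$, the two non-zero terms of $L_1f(x)$ are $-i/f(x)$ and $i/f(x)$. Hence $L_1f=0$, whereas
$$ \langle L_2f,f\rangle=\sum_{\{x,y\}\in E(C)}\frac1{f(x)f(y)}>0. $$
By \eqref{eq:pert}, we have $\lambda_1^{\sigma_t}(G)>\nu$ for small $t\ne0$, a contradiction.

So the positive edges form a forest on the support of $f$. Let $T$ be one of its components. If $x\in S$ and $\{x,y\}\in E\setminus E_T$, then $f(y)=0$ or $\sigma(x,y)=-1$. Therefore \eqref{eq:treeeq} is the eigenvalue equation at $x$.
\end{proof}

\subsection{An eigenvalue ratio estimate on trees}

We need an elementary inequality, which will be applied at each vertex of the tree.

\begin{lemma}\label{lem:local}
Let $0<\kappa\le1/4$ and $\alpha=3(1-\kappa)/(2-\kappa)$. Let $d\ge2$, let $u_1,\dots,u_d\ge0$ have mean $s\ge1-\kappa$, and write $p_k=\sum_ju_j^k$. Then
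\begin{equation}\label{eq:local}
Q:=\frac1{d-1}\sum_{i<j}\big(u_i^{3/2}-u_j^{3/2}\big)^2\le\alpha(p_3-p_1)+3\kappa p_2.
\end{equation}
The inequality is strict unless all $u_j$ coincide.
\end{lemma}

\begin{proof}
Put $\Sigma=p_2-ds^2$, $X=p_3-sp_2$ and $Y=p_3-ds^3=X+s\Sigma$. Then
$$ d\,\Sigma=\sum_{i<j}(u_i-u_j)^2,\qquad d\,X=\sum_{i<j}(u_i-u_j)^2(u_i+u_j). $$
Since $0\le u_i+u_j\le ds$, we have $0\le X\le ds\Sigma$, and hence $X\le\frac d{d+1}Y$. For $a\ge b\ge0$, Cauchy--Schwarz gives
$$ (a^{3/2}-b^{3/2})^2=\frac94\Big(\int_b^a\sqrt t\,dt\Big)^2\le\frac98(a-b)^2(a+b). $$
It follows that
\begin{equation}\label{eq:QY}
Q\le\frac{9d}{8(d-1)}X\le\frac{9d^2}{8(d^2-1)}Y.
\end{equation}

The right hand side of \eqref{eq:local} can be written as
$$ A:=\alpha Y+3\kappa\Sigma+ds\,\varphi(s),\qquad\text{where }\varphi(s)=\alpha(s^2-1)+3\kappa s. $$
The function $\varphi$ increases on $[0,\infty)$, and $\alpha$ is chosen so that $\varphi(1-\kappa)=0$. Hence $\varphi(s)\ge0$. Note also that $\alpha\ge9/7$.

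If $d\ge3$, the last constant in \eqref{eq:QY} is at most $81/64<9/7$. Thus $A-Q\ge3\kappa\Sigma$, which proves the lemma in this case.

If $d=2$, then $Y=3s\Sigma$ and $\Sigma\le2s^2$, and \eqref{eq:QY} reads $Q\le\frac92s\Sigma$. Since
$$ \frac92-3\alpha=\frac{9\kappa}{2(2-\kappa)}<3\kappa, $$
we obtain
$$ A-Q\ge3\kappa(1-s)\Sigma+2s\varphi(s), $$
with strict inequality if $\Sigma>0$. For $s\le1$, the right hand side is non-negative. The same is true for $s>1$, because then
$$ 3\kappa(s-1)\Sigma\le\tfrac32s^2(s-1)\le2s(s^2-1)\le2s\varphi(s).\qedhere $$
\end{proof}

\begin{proposition}\label{prop:tree}
Let $G$ be a graph with $d_{\min}\ge2$, and let $0<\nu\le d_{\min}/4$. Assume that $f:V\to[0,\infty)$ is positive on the vertices of a tree $T=(S,E_T)$ in $G$ and satisfies \eqref{eq:treeeq} there. Then
$$ \lambda_2(G)<\Big(1+\frac6{d_{\min}}\Big)\nu. $$
\end{proposition}

\begin{proof}
We have $|S|\ge2$, since for $S=\{x\}$ equation \eqref{eq:treeeq} would give $\nu\ge d_x$. On real functions on $S$, consider the operator
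$$ H=\Delta_T+W,\qquad W(x)=\sum_{y:\,\{x,y\}\in E\setminus E_T}\Big(1+\frac{f(y)}{f(x)}\Big), $$
where $\Delta_T$ is the standard Laplacian of $T$. Denote its eigenvalues by $\mu_1\le\mu_2\le\cdots$. Equation \eqref{eq:treeeq} says that $Hf=\nu f$ on $S$.

\medskip

{\bf Step 1: Comparison with $G$.} Extend $g:S\to\R$ by zero to $V$. An edge $\{x,y\}\in E\setminus E_T$ with both ends in $S$ satisfies
$$ (g(x)-g(y))^2\le\Big(1+\frac{f(y)}{f(x)}\Big)g(x)^2+\Big(1+\frac{f(x)}{f(y)}\Big)g(y)^2. $$
An edge with $x\in S$ and $y\notin S$ satisfies $(g(x)-g(y))^2\le(1+f(y)/f(x))g(x)^2$. Hence $\langle\Delta g,g\rangle\le\langle Hg,g\rangle$, and the min-max principle yields $\lambda_2(G)\le\mu_2$.

\medskip

{\bf Step 2: Commutation.} Let $\Omega$ be the space of real functions $\psi$ on the oriented edges of $T$ with $\psi(y,x)=-\psi(x,y)$, normed by $\|\psi\|^2=\sum_{\{x,y\}\in E_T}\psi(x,y)^2$. Define $B:\R^S\to\Omega$ by
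$$ Bg(x,y)=\sqrt{f(x)f(y)}\left(\frac{g(x)}{f(x)}-\frac{g(y)}{f(y)}\right). $$
Its adjoint is
$$ B^*\psi(x)=\sum_{y:\,\{x,y\}\in E_T}\sqrt{\frac{f(y)}{f(x)}}\;\psi(x,y). $$
The operators $B^*B$ and $H-\nu$ have the same off-diagonal entries, and both annihilate the positive function $f|_S$. So they are equal. The kernel of $B$ is spanned by $f|_S$, and $\dim\Omega=|S|-1$ because $T$ is a tree. Therefore $\mu_1=\nu$, and the eigenvalues of $BB^*$ are precisely $\mu_j-\nu$, $j\ge2$. It follows that
\begin{equation}\label{eq:dual}
(\mu_2-\nu)\|\psi\|^2\le\|B^*\psi\|^2\qquad\text{for all }\psi\in\Omega.
\end{equation}
By summing over coordinates, \eqref{eq:dual} extends to vector valued $\psi$.

\medskip

{\bf Step 3: The test function.} For $x\in S$ and all neighbours $y$ of $x$ in $G$, we choose unit vectors $\omega(x,y)\in\R^{d_{\max}}$ such that
$$ \langle\omega(x,y),\omega(x,y')\rangle=-\frac1{d_x-1}\quad\text{for }y\ne y', $$
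and such that $\omega(y,x)=-\omega(x,y)$ on $E_T$. In other words, the vectors at $x$ form a regular simplex. To find them, fix a root of $T$ and work outwards. At each new vertex exactly one vector is already prescribed, and we rotate a regular simplex so that it contains this vector. Here we use $d_x\ge2$.

On the oriented edges of $T$, put
$$ \psi(x,y)=f(x)f(y)\,\omega(x,y). $$
For $x\in S$ and $y\sim x$, let $u_{xy}=f(y)/f(x)$ if $\{x,y\}\in E_T$, and $u_{xy}=0$ otherwise. Let $Q(x)$ and $p_k(x)$ be the quantities of Lemma \ref{lem:local} for these $d_x$ numbers. Then $B^*\psi(x)=f(x)^2\sum_{y\sim x}u_{xy}^{3/2}\,\omega(x,y)$, and the choice of $\omega$ gives
$$ |B^*\psi(x)|^2=f(x)^4Q(x). $$

Put $\kappa=\nu/d_{\min}\in(0,1/4]$. By \eqref{eq:treeeq}, we have $p_1(x)\ge d_x-\nu\ge d_x(1-\kappa)$. So Lemma \ref{lem:local} applies at every $x\in S$, with the same $\alpha$. It is strict at each leaf of $T$, where exactly one of the $d_x\ge2$ numbers $u_{xy}$ is non-zero. Moreover,
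\begin{align*}
\sum_{x\in S}f(x)^4p_1(x)&=\sum_{\{x,y\}\in E_T}\big(f(x)^3f(y)+f(x)f(y)^3\big)=\sum_{x\in S}f(x)^4p_3(x),\\
\sum_{x\in S}f(x)^4p_2(x)&=2\sum_{\{x,y\}\in E_T}f(x)^2f(y)^2=2\|\psi\|^2.
\end{align*}
When we multiply \eqref{eq:local} by $f(x)^4$ and sum over $S$, the terms containing $\alpha$ therefore cancel. We are left with $\|B^*\psi\|^2<6\kappa\|\psi\|^2$. Together with \eqref{eq:dual} and Step 1, this gives $\lambda_2(G)\le\mu_2<\nu+6\kappa$.
\end{proof}

\subsection{Proof of the spectral gap bound}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
We use Fiedler's inequality \cite{Fi73}, which states that $\lambda_2(G)\le d_{\min}$ for every graph that is not complete. Write $\nu=\nu(G)$. This number is positive by Theorem \ref{thm:ram}.

If $G=K_n$ with $n\ge3$, then \eqref{eq:gap} reads $n<4(n-2)$, which is true. If $G$ is not complete and $\nu>d_{\min}/4$, then \eqref{eq:gap} follows from Fiedler's inequality. So let $\nu\le d_{\min}/4$, and choose a maximal potential $\sigma$. If $\nu$ is a multiple eigenvalue of $\Delta^\sigma$, then Proposition \ref{prop:mult} yields
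$$ \lambda_2(G)\le2\nu\Big(2-\frac\nu{d_{\max}}\Big)<4\nu. $$
If it is simple, then Propositions \ref{prop:simple} and \ref{prop:tree} yield
$$ \lambda_2(G)<\Big(1+\frac6{d_{\min}}\Big)\nu\le4\nu. $$
This proves \eqref{eq:gap}. The cycles in Example \ref{ex:basic} show that $c_2=4$.

The lower bound in \eqref{eq:cd} is the ratio for $K_{d,d}$. For the upper bound, let $\delta=d_{\min}\ge d\ge3$. We claim that
$$ \frac{\lambda_2(G)}{\nu(G)}\le\frac{\delta}{\delta-2\sqrt{\delta-1}}. $$
For non-complete graphs, this follows from Fiedler's inequality and Theorem \ref{thm:ram}. For $K_{\delta+1}$, the ratio is $(\delta+1)/(\delta-1)$, and the claim reduces to the true inequality $\delta\le(\delta+1)\sqrt{\delta-1}$. The right hand side of the claim decreases in $\delta$, so \eqref{eq:cd} follows.
\end{proof}

\section{Some open problems}\label{sec:open}

The constant in \eqref{eq:gap} and the bound in Theorem \ref{thm:ram} cannot be improved. Two other constants are not determined by our arguments.

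\begin{problem}[Higher Degree Problem]
What is the exact value of $c_d$ for $d\ge3$? In particular, is $K_{d,d}$ extremal, so that $c_d=d/(d-\sqrt d)$?
\end{problem}

\begin{problem}[Cheeger Constant Problem]
We have no reason to believe that the factor $7$ in Theorem \ref{thm:cheeger} is optimal. Does every graph satisfy
$$ \nu(G)\ge\big(\sqrt{1+\hf(G)}-1\big)^2\,? $$
Regular graphs of large girth would attain this bound asymptotically.
\end{problem}

\end{document}
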